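\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\ts}{t_{\mathrm{ent}}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\toP}{\xrightarrow{\ \mathbf{P}\ }}

\title[A short proof of entropic cutoff]{A short proof of entropic cutoff\\ for sparse Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bordenave, Caputo and Salez showed that if the rows of a sparse $n\times n$ stochastic matrix are shuffled independently, then the resulting Markov chain exhibits cutoff at time $(\log n)/\hh$ from every initial state, where $\hh$ is the average row entropy. We give a short, self-contained proof of this theorem under its original hypotheses. A typical initial state is treated by a variance computation. One application of Hoeffding's inequality then extends both the lower and the upper bound to all initial states. No estimate involves more than three trajectories.
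\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}
For each $i\in[n]=\{1,\dots,n\}$, fix a probability vector $(p_{i,1},\dots,p_{i,n})$, which may depend on $n$. The \emph{environment} is a family $\sigma=(\sigma_i)_{i\in[n]}$ of independent uniform permutations of $[n]$. It defines a stochastic matrix $P$ by
\[
P(i,\sigma_i(j)):=p_{i,j}\qquad(i,j\in[n]).
\]
The average row entropy and the \emph{entropic time} are the deterministic numbers
\[
\hh:=-\frac1n\sum_{i,j}p_{i,j}\log p_{i,j},\qquad \ts:=\frac{\log n}{\hh}.
\]
We let $n\to\infty$ under the two hypotheses of \cite{BCS}.
\begin{enumerate}[1.]
\item \textbf{Sparsity:}
\begin{equation}\label{sparse}
\hh=\cO(1)\qquad\text{and}\qquad\max_{i\in[n]}\sum_{j}p_{i,j}(\log p_{i,j})^2=o(\log n).
\end{equation}
\item \textbf{Non-degeneracy:}
\begin{equation}\label{nondeg}
\lim_{\delta\to0^+}\ \limsup_{n\to\infty}\ \frac1n\sum_{i,j}\ind_{\{p_{i,j}>1-\delta\}}=0.
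\end{equation}
\end{enumerate}
By \eqref{nondeg}, there is $\delta>0$ such that, for large $n$, at least half of the rows have no entry above $1-\delta$. Such rows have entropy at least $-\log(1-\delta)$, so $\ts=\Theta(\log n)$.

Throughout, $n$ is assumed large enough, $\toP$ denotes convergence in probability, and \emph{with high probability} means with probability tending to $1$. Measures are row vectors, functions are column vectors, and $u$ is the uniform law on $[n]$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the counting measure.

\subsection{Result}
Our purpose is to give a simpler proof of the main theorem of \cite{BCS}.

\begin{theorem}[Bordenave, Caputo and Salez]\label{th:main}
Assume \eqref{sparse} and \eqref{nondeg}. With high probability, $P$ has a unique stationary law $\pi$. If $t/\ts\to\lambda$, then
\begin{align*}
\min_{x\in[n]}\tv{P^t(x,\cdot)-\pi}&\toP1\qquad\text{when }\lambda<1,\\
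\max_{x\in[n]}\tv{P^t(x,\cdot)-\pi}&\toP0\qquad\text{when }\lambda>1.
\end{align*}
Equivalently, for each $\delta\in(0,1)$, the times $t^{(x)}_{\mathrm{mix}}(\delta):=\inf\{t:\tv{P^t(x,\cdot)-\pi}\le\delta\}$ satisfy $\max_x|t^{(x)}_{\mathrm{mix}}(\delta)/\ts-1|\toP0$.
\end{theorem}

\subsection{Proof outline}\label{sub:outline}
We use a time horizon $L$ and a much shorter time $h$, defined by
\[
L:=\lceil2\ts\rceil,\qquad q:=\sqrt{\log n},\qquad m:=\frac1n\sum_{i,j}p_{i,j}^{\,q},\qquad h:=\left\lceil\frac{4\log n}{\log(1/m)}\right\rceil.
\]
For every $\delta\in(0,1)$ we have $m\le(1-\delta)^{q-1}+\frac1n\sum_{i,j}\ind_{\{p_{i,j}>1-\delta\}}$. Hence \eqref{nondeg} gives $m\to0$ and $h=o(\log n)$. Put
\[
\hpi:=uP^h.
\]
Fix $\e\in(0,1/4)$, and let $t_-:=\lfloor(1-4\e)\ts\rfloor$ and $t_+:=\lceil(1+2\e)\ts\rceil$. We will prove that
\begin{align}
\min_{x}\tv{P^{t_-}(x,\cdot)-\hpi}&\toP1,\label{lower}\\
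d:=\max_{x}\tv{P^{t_+}(x,\cdot)-\hpi}&\toP0.\label{upper}
\end{align}
As observed in \cite{BCS}, this is enough. A stationary law is a mixture of the rows of $P^{t_+}$, so it lies within distance $d$ of $\hpi$. When $d<1/2$, no two stationary laws have disjoint supports, so there is only one closed communicating class and $\pi$ is unique. We may then replace $\hpi$ by $\pi$ in \eqref{lower} and \eqref{upper}. Since $\tv{P^t(x,\cdot)-\pi}$ is non-increasing in $t$ and $\e$ is arbitrary, Theorem \ref{th:main} follows.

For $V\subset[n]$, let $\cF_V$ be the $\sigma$-field generated by the rows \emph{outside} $V$, that is, by $(\sigma_i)_{i\notin V}$. The proof rests on the following immediate property of the model:
\begin{equation}\label{fresh}
\text{given $\cF_V$, the vectors $P(v,\cdot)$, $v\in V$, are independent with mean $u$.}
\end{equation}
Thus a walk whose point of entry into $V$ is well spread out behaves, one step later, much as if it had been restarted from $u$. If $V$ is small, the restarted walk is unlikely to use the rows in $V$ again.

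We apply \eqref{fresh} twice. In Section \ref{sec:transfer}, $V$ is the boundary of a small neighbourhood of the initial state. This reduces both \eqref{lower} and \eqref{upper} to estimates averaged over the initial state. For the lower bound (Section \ref{sec:lower}), the averaged estimate is the weak law of large numbers. For the upper bound (Section \ref{sec:upper}), we let $V$ run through a deterministic partition of $[n]$ and compute a variance.

\subsection{Related work}
Cutoff on sparse random graphs was first proved by Lubetzky and Sly \cite{LS}. The proof of Theorem \ref{th:main} in \cite{BCS} builds on \cite{BS,BCS0}. It first establishes a quenched law of large numbers for path weights, uniformly in the initial state, by running order $\log n$ walks in the same environment. It then grows a weighted tree of nearly linear size around each state, identifies the locally tree-like states, controls the mass leaving the tree with Freedman's martingale inequality, and estimates each entry of $P^t$ along a class of ``nice'' paths. Variants of this scheme are used for related models in \cite{BP,BiP,CCPQ,Dub}. None of these steps is needed here. In particular, we bypass the uniform law of large numbers and the entrywise estimates, and do not reprove them.

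Several elementary ingredients do come from \cite{BCS0,BCS}, and we include their proofs. These are the use of a proxy $uP^h$ and its second moment bound, the truncation of path weights, the estimate \eqref{light}, and the i.i.d.\ approximation and collision counting of Section \ref{sub:annealed}. Property \eqref{fresh} is also used in \cite{BCS}, with $V$ the last layer of the tree. What is new, to our knowledge, is the general transfer principle of Proposition \ref{pr:transfer} and the replacement of the tree by a fixed partition.

Both have relatives in the literature. The strategy of truncating the law of the walk and then smoothing it in $\ell^2$ appears in the work of Berestycki, Lubetzky, Peres and Sly \cite{BLPS}, where the smoothing comes from a spectral gap. Their result for typical initial states was extended to the worst case, for minimum degree three, by Ben-Hamou, Lubetzky and Peres \cite{BLP}. Ben-Hamou and Peres \cite{BP} control path weights by concentration over the boundary of a small neighbourhood of the initial state. Finally, the greedy choice of that neighbourhood in Section \ref{sub:transfer} is in the spirit of the ``push'' algorithm of Andersen, Chung and Lang \cite{ACL}.

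\section{From typical to arbitrary initial states}\label{sec:transfer}

\subsection{Stable functions}
Given the environment, let $Q_x$ and $Q_u$ be the laws of the chain $(X_t)_{t\ge0}$ started from $x$ and from $u$. We write $Q_x[Z;A]$ for the expectation of $Z$ on the event $A$. A \emph{path} of length $\ell$ is any sequence of states $\mathrm p=(x_0,\dots,x_\ell)$, and its \emph{weight} is $w(\mathrm p):=\prod_{s=1}^{\ell}P(x_{s-1},x_s)$. Set
\[
\rho(t):=w(X_0,\dots,X_t),\qquad\tau_V:=\inf\{t\ge0:X_t\in V\}.
\]
For fixed $\gamma>0$, let $\Lambda_\gamma$ be the event that one of the first $L$ steps has weight less than $n^{-\gamma}$. In every environment, Markov's inequality and \eqref{sparse} give
\begin{equation}\label{light}
\max_xQ_x(\Lambda_\gamma)\le\frac{L}{(\gamma\log n)^2}\,\max_i\sum_jp_{i,j}(\log p_{i,j})^2=o(1).
\end{equation}

Consider a function $g=g_\sigma\colon[n]\to[0,1]$ that depends on the environment. We call it \emph{stable} if, whenever two environments $\sigma,\sigma'$ agree outside a set $V\subset[n]$,
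\begin{equation}\label{stable}
g_{\sigma'}(y)\le g_\sigma(y)+Q_y(\tau_V\le L)+Q_u(\tau_V\le L)\qquad\text{for all }y\in[n].
\end{equation}
Paths that avoid $V$ have the same weight in $\sigma$ and $\sigma'$. Hence the hitting probabilities in \eqref{stable} are the same in both environments. For the same reason, for any initial law,
\begin{equation}\label{couple}
\text{the two laws of $(X_t,\rho(t))_{t\le L}$ are within total variation distance $Q(\tau_V\le L)$.}
\end{equation}
This is how stability will be checked. The main result of this section says that if a stable function is small on average, then from any state the walk quickly reaches a place where it is small.

\begin{proposition}[Transfer principle]\label{pr:transfer}
There are sets $R_x\ni x$, depending on the environment, with $|R_x|\le L^3$ and the following property. Under $Q_x$, let $T:=\inf\{t:X_t\notin R_x\}$. If $g$ is stable and its average satisfies $ug\toP0$, then
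\[
\eta(g):=\max_{x\in[n]}\Big\{Q_x(T>h)+Q_x\big[g(X_{T+1});\,T\le h\big]\Big\}\toP0.
\]
\end{proposition}

\subsection{Annealed walks}\label{sub:annealed}
We use $\PP$ and $\EE$ for the \emph{annealed} law, that is, the joint law of the environment and of one or several walks which are independent given the environment. At step $s$, a walk picks a label $J_s$ with law $p_{X_{s-1},\cdot}$ and moves to $X_s=\sigma_{X_{s-1}}(J_s)$.

\begin{lemma}[One walk]\label{lm:iid}
Let $X_0$ have law $u$. Under $\PP$, the vector $(X_0,\dots,X_{L-1})$ is within total variation distance $o(1)$ of an i.i.d.\ uniform sample. Moreover, if $t\le L$ and $t/\ts\to\lambda$, then $\log\rho(t)/\log n\to-\lambda$ in probability.
\end{lemma}

\begin{proof}
For distinct states $x_0,\dots,x_{L-1}$ and any labels $j_1,\dots,j_L$, independence of the rows gives
\[
\PP\big(X_{s-1}=x_{s-1},\ J_s=j_s\text{ for }1\le s\le L\big)=\prod_{s=1}^L\frac{p_{x_{s-1},j_s}}{n}.
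\]
The right side is the law of $L$ i.i.d.\ pairs, under which the states are distinct with probability at least $1-L^2/n$. So the two laws are within distance $L^2/n$. Under the i.i.d.\ law, $\log\rho(t)=\sum_{s\le t}\log p_{X_{s-1},J_s}$ has mean $-\hh t$ and, by \eqref{sparse}, variance $o((\log n)^2)$. Chebyshev's inequality concludes the proof.
\end{proof}

\begin{lemma}[Two or three walks]\label{lm:coll}
The following hold under $\PP$, uniformly in $t\le L$ and $x\in[n]$.
\begin{enumerate}[(i)]
\item Two walks of length $t$ with independent uniform initial states have the same endpoint with probability $\cO(L^2/n)$.
\item Two walks of length $t$ from $x$ follow distinct paths with the same endpoint with probability $\cO(L^2/n)$.
\item Three walks of length $t$ from $x$ follow pairwise distinct paths with the same endpoint with probability $\cO(L^4/n^2)$.
\end{enumerate}
\end{lemma}

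\begin{proof}
Run the walks one after another. Draw each value $\sigma_i(j)$ when it is first needed, uniformly among the values not yet used by $\sigma_i$. In (i), the initial states also count as draws. There are at most $N:=3L+3$ draws, and at most $N$ states are seen. Call a draw a \emph{collision} if it returns a state already seen. If $k$ states have been seen and $r$ of them are already values of $\sigma_i$, this has conditional probability $(k-r)/(n-r)\le N/n$. Thus the probability of at least one collision is at most $N^2/n$, and that of at least two is at most $N^4/n^2$.

Without collisions, the traversed edges form disjoint trees directed away from the initial states. This rules out the events in (i) and (ii). In (iii), with at most one collision, they form a tree directed away from $x$ together with at most one extra edge $e$. In such a graph, a path from $x$ to a given endpoint is determined by the number of times it uses $e$, because its remaining pieces are tree paths with prescribed ends. Each use of $e$ after the first adds one turn around a fixed cycle, and so increases the length. Hence at most two of these paths have length $t$: one that avoids $e$ and one that uses it.
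\end{proof}

\subsection{Good environments}
Call a set $V\subset[n]$ \emph{small} if $|V|\le n/L^8$. Let $\cG$ be the event that
\begin{gather}
Q_u(\tau_V\le L)\le1/L\quad\text{for every small set }V,\label{G1}\\
\max_{x,y}P^h(x,y)\le L^{-24}.\label{G2}
\end{gather}

\begin{lemma}\label{lm:good}
The event $\cG$ holds with high probability.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:coll}(i), $\EE\|uP^t\|_2^2=\cO(L^2/n)$ for $t\le L$. Hence $\sum_{t=0}^L\|uP^t\|_2$ has mean $\cO(L^2/\sqrt n)$, and is at most $L^3/\sqrt n$ with high probability. This gives \eqref{G1}, since by the Cauchy--Schwarz inequality
\[
Q_u(\tau_V\le L)\le\sum_{t=0}^LuP^t(V)\le\sqrt{|V|}\,\sum_{t=0}^L\|uP^t\|_2.
\]

For \eqref{G2}, we first bound the weight of a single path. Call $\mathrm p=(x_0,\dots,x_\ell)$ \emph{simple} if its states are distinct, and a \emph{cycle} if $\ell\ge1$, the states $x_0,\dots,x_{\ell-1}$ are distinct, and $x_\ell=x_0$. In both cases its steps use different rows, so $\EE[w(\mathrm p)^q]=\prod_{s<\ell}\big(\frac1n\sum_jp_{x_s,j}^{\,q}\big)$. The sum of this product over all $(x_0,\dots,x_{\ell-1})\in[n]^\ell$ is $m^\ell$. Writing $|\mathrm p|$ for the length, we get
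\[
\EE\Bigg[\frac1n\sum_{\mathrm p\text{ simple},\ |\mathrm p|\ge1}\frac{w(\mathrm p)^q}{m^{|\mathrm p|/2}}+\sum_{\mathrm p\text{ cycle}}\frac{w(\mathrm p)^q}{m^{|\mathrm p|/2}}\Bigg]\le2\sum_{\ell\ge1}m^{\ell/2}=o(1).
\]
So with high probability, $w(\mathrm p)^q\le n\,m^{|\mathrm p|/2}$ for all simple paths and $w(\mathrm p)^q\le m^{|\mathrm p|/2}$ for all cycles. Erasing loops decomposes any path into cycles and one simple path, possibly of length zero, in such a way that lengths add and weights multiply. Therefore every path of length $h$ has $w(\mathrm p)^q\le n\,m^{h/2}\le1/n$, that is, $w(\mathrm p)\le e^{-\sqrt{\log n}}$.

Now let $D_x$ be the conditional probability, given the environment, of the event in Lemma \ref{lm:coll}(iii) with $t=h$. Since $\EE\sum_xD_x=\cO(L^4/n)$, we have $\max_xD_x\le n^{-1/2}$ with high probability. If three walks from $x$ are all at $y$ at time $h$, then either that event occurs or two of them have followed the same path. Thus, with high probability,
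\[
\max_{x,y}P^h(x,y)^3\le n^{-1/2}+3e^{-\sqrt{\log n}}\le L^{-72}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pr:transfer}}\label{sub:transfer}
Fix $x$. For a set $R\ni x$, consider the exit measure
\[
\nu_R(v):=Q_x\big(\tau_{R^c}\le h,\ X_{\tau_{R^c}}=v\big)\qquad(v\notin R),
\]
which depends only on the rows in $R$. Start from $R=\{x\}$. As long as some $v\notin R$ has $\nu_R(v)>L^{-2}$, add the least such $v$ to $R$. Let $R_x$ be the final set and put $\nu:=\nu_{R_x}$, so that $\max_v\nu(v)\le L^{-2}$. Every state of $R_x$ is visited by time $h$ with $Q_x$-probability greater than $L^{-2}$, and at most $h+1$ states are visited by then. Hence $|R_x|\le(h+1)L^2\le L^3$. Define
\[
V:=\big\{v\notin R_x:\ P(r,v)\ge n^{-1/2}\text{ for some }r\in R_x\big\}.
\]
Then $|V|\le L^3\sqrt n$, so $V$ is small. On $\cG$ we have $Q_x(T>h)\le P^h(x,R_x)\le L^{-21}$. Also, $\{T\le h,\ X_T\notin V\}\subset\Lambda_{1/2}$. By the Markov property at time $T$, on $\cG$,
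\begin{equation}\label{split}
Q_x(T>h)+Q_x\big[g(X_{T+1});\,T\le h\big]\le L^{-21}+Q_x(\Lambda_{1/2})+\sum_{v\in V}\nu(v)\,Pg(v).
\end{equation}

The function $g$ depends on the rows in $V$. We remove this dependence by taking the worst case:
\[
\bar g(y):=\max\big\{g_{\sigma'}(y):\ \sigma'\text{ agrees with }\sigma\text{ outside }V\big\}\ \ge\ g(y).
\]
This costs little on average. Indeed, by \eqref{stable} and \eqref{G1}, on $\cG$,
\begin{equation}\label{gbar}
u\bar g\le ug+2\,Q_u(\tau_V\le L)\le ug+2/L.
\end{equation}

The construction of $R_x$, $\nu$ and $V$ reads only the rows in $R_x$, and $V$ is disjoint from $R_x$. So changing the rows in $V$ changes none of $V$, $\nu$ and $\bar g$. In other words, for each deterministic set $V_0$, the event $\{V=V_0\}$ belongs to $\cF_{V_0}$, and on this event $\nu$ and $\bar g$ are $\cF_{V_0}$-measurable. Condition on $\cF_{V_0}$, on this event. By \eqref{fresh}, the variables $P\bar g(v)$, $v\in V$, are then independent and $[0,1]$-valued, with mean $u\bar g$.

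Hoeffding's inequality \cite{Hoe} states that, for independent $[0,1]$-valued variables $Z_v$ and constants $a_v\ge0$, the sum $\sum a_vZ_v$ exceeds its mean by more than $\delta>0$ with probability at most $\exp(-2\delta^2/\sum a_v^2)$. Here $\sum\nu(v)\le1$ and $\sum\nu(v)^2\le L^{-2}$. Taking $\delta=L^{-1/3}$ and removing the conditioning, we find
\[
\PP\Big(\sum_{v\in V}\nu(v)\,P\bar g(v)>u\bar g+L^{-1/3}\Big)\le\exp\big(-2L^{4/3}\big)=o(1/n).
\]
Take a union bound over $x$, and use \eqref{light}, \eqref{split}, \eqref{gbar} and Lemma \ref{lm:good}. We conclude that $\eta(g)\le ug+o(1)$ with high probability. \qed

\section{Proof of the lower bound in Theorem \ref{th:main}}\label{sec:lower}

To prove \eqref{lower}, we show that at time $t_-$ the walk is essentially confined to a small set. Let
\[
g(y):=Q_y\big(\rho(t_-)<n^{-1+3\e}\big).
\]
This function is stable by \eqref{couple}, and $\EE[ug]\to0$ by Lemma \ref{lm:iid} with $\lambda=1-4\e$. Proposition \ref{pr:transfer} gives $\eta(g)\toP0$.

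Let $S_x$ be the set of endpoints of the paths that start in $R_x$, have length between $1$ and $L$, and have weight at least $n^{-1+\e}$. The weights of the paths with a given origin and length sum to $1$. Hence $|S_x|\le L^4n^{1-\e}$, and $S_x$ is small. On $\cG$, therefore,
\[
\hpi(S_x)\le Q_u(\tau_{S_x}\le L)\le1/L.
\]

Start the walk at $x$. Suppose that $T\le h$, that $\Lambda_\e$ does not occur, and that the $t_-$ steps following time $T+1$ have total weight at least $n^{-1+3\e}$. By the Markov property at time $T+1$, this has probability at least $1-\eta(g)-Q_x(\Lambda_\e)$. Since $t_-\ge h+1$, the path $(X_{T-1},X_T,\dots,X_{t_-})$ then starts in $R_x$ and has weight at least $n^{-\e}n^{-\e}n^{-1+3\e}=n^{-1+\e}$. So $X_{t_-}\in S_x$. Consequently, on $\cG$, for all $x$,
\[
\tv{P^{t_-}(x,\cdot)-\hpi}\ge P^{t_-}(x,S_x)-\hpi(S_x)\ge1-\eta(g)-Q_x(\Lambda_\e)-1/L.
\]
Together with \eqref{light} and Lemma \ref{lm:good}, this proves \eqref{lower}. \qed

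\section{Proof of the upper bound in Theorem \ref{th:main}}\label{sec:upper}

In this section we apply the transfer principle to
\[
g(y):=\max_{(1+\e)\ts\le t\le L}\tv{P^t(y,\cdot)-\hpi}.
\]
By \eqref{couple}, changing the rows in $V$ moves $P^t(y,\cdot)$ by at most $Q_y(\tau_V\le L)$, and moves $\hpi$ by at most $Q_u(\tau_V\le L)$. So $g$ is stable.

\begin{proposition}[Mixing from a typical state]\label{pr:typical}
We have $ug\toP0$.
\end{proposition}

This implies \eqref{upper}. Indeed, if $T\le h$, then $(1+\e)\ts\le t_+-T-1\le L$. The Markov property at time $T+1$ and convexity thus give
\[
\tv{P^{t_+}(x,\cdot)-\hpi}\le Q_x(T>h)+Q_x\big[g(X_{T+1});\,T\le h\big]\le\eta(g)
\]
for all $x$, and $\eta(g)\toP0$ by Proposition \ref{pr:transfer}. The following argument therefore completes the proof of Theorem \ref{th:main}.

\begin{proof}[Proof of Proposition \ref{pr:typical}]
Fix a deterministic partition of $[n]$ into at most $2L^8$ small sets, called \emph{blocks}. Put $s_0:=\lceil(1+\e/2)\ts\rceil$ and
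\[
A:=\{\rho(s_0)>1/n\}\cup\{\text{two of }X_0,\dots,X_{L-1}\text{ lie in the same block}\}.
\]
Two independent uniform states share a block with probability at most $L^{-8}$. So Lemma \ref{lm:iid} gives $\EE[Q_u(A)]\le L^{-6}+o(1)=o(1)$.

Fix a state $x$ and a time $t$ with $(1+\e)\ts\le t\le L$. Write $t=s+1+h$, so that $s_0\le s<L$. For each block $V$, define
\[
\mu_V(v):=Q_x\big(\tau_V=s,\ X_s=v,\ \rho(s)\le1/n\big),\qquad K_V(z,y):=Q_z\big(\tau_V\ge h,\ X_h=y\big).
\]
Both are $\cF_V$-measurable, since neither involves a step taken from a state of $V$. The measure $\mu_V$ is supported on $V$, and we write $|\mu_V|$ for its mass. Outside $A$, we have $\rho(s)\le1/n$ and the block of $X_s$ is first entered at time $s$. Thus
\[
1-Q_x(A)\le\sum_V|\mu_V|\le1.
\]
Let
\[
\Delta_V=\Delta_V^{x,t}:=\mu_VPK_V-|\mu_V|\,uK_V
\]
be the error made by replacing step $s+1$ with a jump to a uniform state. Since $\sum_V\mu_V\le P^s(x,\cdot)$ and $K_V\le P^h$, we have, entry by entry,
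\[
\hpi-P^t(x,\cdot)\le\hpi-\sum_V\mu_VPK_V=\Big(1-\sum_V|\mu_V|\Big)\hpi+\sum_V|\mu_V|\,(\hpi-uK_V)-\sum_V\Delta_V.
\]
On $\cG$, we have $\|\hpi-uK_V\|_1=Q_u(\tau_V<h)\le1/L$. Summing positive parts, we obtain on $\cG$
\begin{equation}\label{decomp}
\tv{P^t(x,\cdot)-\hpi}\le Q_x(A)+\frac1L+\sum_V\|\Delta_V\|_1.
\end{equation}

It remains to bound $\Delta_V=\sum_{v\in V}\mu_V(v)\big(PK_V(v,\cdot)-uK_V\big)$. By \eqref{fresh}, given $\cF_V$ this is a sum of independent centred vectors. The vector $PK_V(v,\cdot)$ has mass at most $1$ and entries at most $\kappa_V:=\max_{z,y}K_V(z,y)$, so its squared $\ell^2$ norm is at most $\kappa_V$. Adding variances gives
\begin{equation}\label{variance}
\EE\big[\|\Delta_V\|_2^2\,\big|\,\cF_V\big]\le\kappa_V\,\|\mu_V\|_2^2.
\end{equation}
Next, $\|\mu_V\|_2^2$ is at most the probability, given the environment, that two walks of length $s$ from $x$ have weights at most $1/n$ and the same endpoint. Pairs of identical paths contribute at most $1/n$ to this probability, and pairs of distinct paths are covered by Lemma \ref{lm:coll}(ii). Hence $\EE\|\mu_V\|_2^2=\cO(L^2/n)$.

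The event $\{\kappa_V\le L^{-24}\}$ belongs to $\cF_V$, and it contains $\cG$ by \eqref{G2}. The Cauchy--Schwarz inequality and \eqref{variance} therefore yield
\[
\EE\big[\ind_\cG\|\Delta_V\|_1\big]\le\Big(n\,\EE\big[\ind_{\{\kappa_V\le L^{-24}\}}\|\Delta_V\|_2^2\big]\Big)^{1/2}\le\Big(nL^{-24}\,\EE\|\mu_V\|_2^2\Big)^{1/2}=\cO(L^{-11}),
\]
uniformly in $x$, $t$ and $V$. On the right side of \eqref{decomp} only the last term depends on $t$, and we bound its maximum over $t$ by its sum. There are at most $L$ times and $2L^8$ blocks. Averaging over $x$, we get
\[
\EE\big[\ind_\cG\,ug\big]\le\EE[Q_u(A)]+\frac1L+\cO\big(L\cdot L^8\cdot L^{-11}\big)=o(1).
\]
Since $\cG$ holds with high probability, $ug\toP0$.
\end{proof}

\end{document}
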